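\documentclass{amsart}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\Real}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\Zz}{\mathbb Z}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A direct proof of compactness for genus-one helicoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Working with explicit Weierstrass data on a punctured torus, we give a short
proof of the theorem of Bernstein and Breiner \cite{BB} that embedded genus-one
helicoids form a compact space modulo similarities. Given the known conformal
structure of a single such surface, the argument is elementary.
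\end{abstract}
\maketitle

\section{Introduction}
We study the space $\mathcal{E}(1,1)$ of complete, properly embedded minimal
surfaces in $\Real^3$ with genus one and one end. It is non-empty \cite{WHW},
and each of its elements is conformally a punctured torus and is asymptotic to
a helicoid \cite{BB2,MP}. Our purpose is to give a simpler proof of the
following result, which is Theorem 1.1 of Bernstein and Breiner \cite{BB}.

\begin{thm}\label{MainThm}
Fix a helicoid $H$ and let $\Sigma_n\in\mathcal{E}(1,1)$ be asymptotic to $H$.
After passing to a subsequence, the $\Sigma_n$ converge smoothly on compact
subsets of $\Real^3$, with multiplicity one, either to $H$ or to an element of
$\mathcal{E}(1,1)$ that is asymptotic to $H$.
\end{thm}
\begin{rem}
The proof shows that the limit $H$ can always be avoided by applying to the
$\Sigma_n$ translations that preserve $H$.
\end{rem}

For surfaces containing the axis of $H$ and one of its rulings, compactness is
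due to Hoffman and White \cite{HW}. Ji, Liu, Xie and Yang \cite{JLXY} have
recently given a computer-assisted proof of uniqueness in that class. Without
symmetry, the only earlier proof we know is that of \cite{BB}. It applies the
lamination and no-mixing theorems \cite{CM5}, the one-sided curvature estimate
\cite{CM4} and the chord-arc bounds \cite{CY} of Colding and Minicozzi to obtain
a limit at the scale of the handle. It then uses \cite{BB2} to compare this
scale with that of $H$.

We proceed differently. Up to a similarity, an element of $\mathcal{E}(1,1)$ is
determined by finitely many parameters, and we bound these directly.

\begin{thm}\label{ParamThm}
Any sequence of embeddings in normal form has a subsequence whose parameters
converge to a non-degenerate limit.
\end{thm}

The terms are explained in Definition \ref{NormalDef}. Informally, the torus does
not pinch, the handle stays comparable to the pitch, and the two points with
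vertical normal do not collide.

The only non-classical result we use is the description of the end in
\cite{BB2}, which we state in Appendix \ref{StructureSec}. Its proof does rest on
Colding--Minicozzi theory. However, it concerns one surface at a time, provides
no uniform constants, and is needed in \cite{BB} as well. The results of
\cite{BB} on higher genus and on surfaces with boundary are neither used nor
recovered here.

The paper is organized as follows. In Section \ref{DataSec} we write down the
Weierstrass data and record two simple obstructions to embeddedness. In Section
\ref{ParamSec} we prove Theorem \ref{ParamThm}. The two obstructions dispose of
every degeneration except one, modeled on a small neck far from the axis, and
this is ruled out by computing two periods. In Section \ref{AppSec} we deduce
Theorem \ref{MainThm}.

Throughout, we identify $\Real^3$ with $\Cx\times\Real$. A conformal minimal
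immersion $X=(\zeta,x_3)$ with Weierstrass data $(g,dh)$ satisfies
\begin{equation}\label{WeierEq}
d\zeta=\tfrac12\big(\overline{g^{-1}dh}-g\,dh\big),\qquad dx_3=\re dh.
\end{equation}
Rotation by $\pi$ about the $x_1$-axis replaces $(g,dh)$ by $(1/g,-dh)$. We pass
to subsequences freely and often omit the index $n$. Constants $C$, and those
implicit in $O(\cdot)$, do not depend on $n$.

\section{Weierstrass Data on the Punctured Torus}\label{DataSec}

\subsection{The normal form}
Every conformal torus can be written as $T=\Cx^*/q^{\Zz}$ with $|q|=e^{-L}$ and
$L\geq1$. We denote the coordinate on $\Cx^*$ by $s$, place the puncture at
$s=1$, and set
\begin{gather*}
\theta(s)=(1-s)\prod_{j\geq1}(1-q^js)(1-q^j/s),\\
Z(s)=\frac12-\frac{s\theta'(s)}{\theta(s)},\qquad
P(s)=sZ'(s)=\sum_{j\in\Zz}\frac{q^js}{(1-q^js)^2}.
\end{gather*}
From $\theta(qs)=\theta(1/s)=-\theta(s)/s$ we get $Z(qs)=Z(s)+1$ and
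$Z(1/s)=-Z(s)$. The function $P$ descends to $T$, satisfies $P(1/s)=P(s)$, and
has a double pole at the puncture and no other pole.

\begin{defn}\label{NormalDef}
A conformal minimal immersion of $T\setminus\set1$ is in \emph{normal form},
with \emph{parameters} $(q,p,a,\kappa,m,\delta)$, if
\begin{equation}\label{DataEq}
dh=(aP+\epsilon)\frac{ds}{s},\qquad g=\kappa s^me^{iaZ}Q^\delta,\qquad
Q(s)=\frac{\theta(p/s)}{\theta(ps)},
\end{equation}
where
\begin{equation}\label{RelEq}
\epsilon=\frac{\re a}{L}=-aP(p),\qquad e^{ia}=q^{-m}(q/p^2)^{\delta}.
\end{equation}
Here $|q|\leq|p|^2\leq1$, $|\kappa|\geq1$, $m\geq0$ is an integer, and
$\delta=\pm1$, with $\delta=-1$ if $m=0$. We also require the parameters to be
\emph{non-degenerate}, meaning that they are finite and that $q\neq0$, $a\neq0$
and $p^2\notin q^{\Zz}$.
\end{defn}

Formulas of this kind go back to Bobenko \cite{Bo}; see also \cite{JLXY}.

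\begin{prop}\label{NormalProp}
Every $\Sigma\in\mathcal{E}(1,1)$ is similar to the image of an embedding in
normal form.
\end{prop}
\begin{proof}
By Theorem \ref{StructureThm}, after a similarity, $dh$ has a double pole at the
puncture and $dg/g-i\,dh$ is holomorphic there. Hence $dh=(aP+\epsilon)ds/s$ with
$a\neq0$. Its periods $2\pi i\epsilon$ and $a+\epsilon\log q$ are imaginary, so
$\epsilon=\re a/L$. Its two zeros are $p^{\pm1}$, and we may take
$|q|\leq|p|^2\leq1$.

The zeros and poles of $g$ are the zeros of $dh$, with the same orders. As $dg/g$
has no residue at the puncture, $g$ has as many zeros as poles. So $p$ and $1/p$
are distinct in $T$, and $g$ has orders $\delta=\pm1$ and $-\delta$ at these
points. The logarithmic differential of $ge^{-iaZ}Q^{-\delta}$ is then holomorphic
on $T$, so this function is $\kappa s^m$ with $m\in\Zz$. Since
$Q(qs)=(p^2/q)Q(s)$, the last relation in \eqref{RelEq} expresses $g(qs)=g(s)$.

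Finally, rotating by $\pi$ about the $x_1$-axis inverts $\kappa$. The substitution
$s\mapsto1/s$ fixes $\kappa$ and changes the signs of $a$, $\epsilon$, $m$ and
$\delta$. These give the normalizations.
\end{proof}

We note three consequences of the definition. First, \eqref{RelEq} gives
\begin{equation}\label{EasyEq}
|P(p)|\leq 1/L,\qquad |m+\im a/L|\leq1.
\end{equation}
Second, set $c=\theta'(1)^2/\theta(p)^2$. Comparing zeros, poles and the leading
term at $s=1$,
\begin{equation}\label{ProdEq}
dh=ac\,\frac{\theta(p/s)\theta(ps)}{\theta(s)^2}\,ds,\qquad
g^{\pm1}dh=ac\,\big(\kappa s^me^{iaZ}\big)^{\pm1}
\frac{\theta(ps^{\mp\delta})^2}{\theta(s)^2}\,ds.
\end{equation}
Third, for every closed curve $\gamma$ in $T\setminus\set1$,
\begin{equation}\label{RealEq}
I(\gamma):=\kappa^{-1}\int_\gamma g\,dh=\kappa\int_\gamma g^{-1}dh
\quad\text{is real.}
\end{equation}
This observation is taken from \cite{BBSym}. The involution $s\mapsto1/s$ inverts
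$g/\kappa$, changes the sign of $dh$, and acts as $-1$ on
$H_1(T\setminus\set1)=H_1(T)$. So the two expressions for $I$ agree. By
\eqref{WeierEq}, $|\kappa|^2I=\bar I$. Thus $I=0$ or $|\kappa|=1$, and in either
case $I$ is real.

\subsection{Technical lemmas}
Embeddedness enters the proof of Theorem \ref{ParamThm} only through the next two
lemmas. The first is classical; compare the treatment of embedded ends in
\cite{JM}.

\begin{lem}\label{BranchLem}
Let $X$ be a non-constant, weakly conformal harmonic map from a disk $D$ about
$0$ to $\Real^3$. Suppose that on each compact annulus in $D\setminus\set0$ it is
a smooth limit of embeddings $X_n$. Then $dX(0)\neq0$.
\end{lem}
\begin{proof}
After a similarity, the horizontal part of $X$ is $\zeta(v)=v^j+O(|v|^{j+1})$ for
some $j\geq1$. For small $r$, the map $X$ therefore meets the cylinder
$\set{|\zeta|=r}$ transversally along a closed curve that winds $j$ times around
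it. The same holds for $X_n$ when $n$ is large. A simple closed curve on a
cylinder winds at most once, so $j=1$.
\end{proof}

The second says that an embedded multi-valued graph cannot reverse its direction
of spiraling. It is an elementary instance of the positivity of the separation
between sheets, which is used throughout \cite{CM4,BB2}.

\begin{lem}\label{SpiralLem}
Let $X_n=(\zeta_n,x_{3,n})$ be injective conformal minimal immersions of a disk
$D\subset\Cx$, and let $M_n\to\infty$. Suppose that, uniformly on $D$,
\[
\frac{dh_n}{M_n}\to\varphi(u)\,du,\qquad \frac{dg_n}{M_ng_n}\to\chi(u)\,du,
\]
where $\varphi$ and $\chi$ have no zeros, and that either $|g_n|\to\infty$ or
$|g_n|\to0$ uniformly. Then the imaginary part of $w=\varphi/\chi$ does not change
sign on $D$.
\end{lem}
\begin{proof}
Rotating by $\pi$ about the $x_1$-axis preserves $w$, so assume $|g_n|\to\infty$.
Let $K\subset D$ be a closed disk, and for $u\in K$ and $|v|\leq7$ put
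$u'=u+v/(M_n\chi(u))$. As functions of $v$, and uniformly in $u$, we have
$g_n(u')/g_n(u)\to e^v$ and $dh_n\to w(u)\,dv$. By \eqref{WeierEq},
\[
-2\,\frac{\zeta_n(u')-\zeta_n(u)}{w(u)g_n(u)}\to e^v-1,\qquad
x_{3,n}(u')-x_{3,n}(u)\to\re(w(u)v)
\]
in $C^1$. For large $n$ there is thus a unique $v_n(u)$ near $2\pi i$ with
$\zeta_n(u')=\zeta_n(u)$. It is continuous in $u$ and tends to $2\pi i$. By
injectivity the corresponding difference of heights never vanishes, so it has one
sign on $K$. Its limit is $-2\pi\im w(u)$.
\end{proof}

\section{Proof of Theorem \ref{ParamThm}}\label{ParamSec}
In this section $X_n$ is a sequence of embeddings in normal form. We begin with
the expansions needed when $L\to\infty$. Put $\eta=|qs|+|q/s|$ and
$Z_0=\frac12\frac{1+s}{1-s}$. For $\eta\leq1/2$, the definitions give
\begin{equation}\label{ExpEq}
\theta(s)=(1-s)(1+O(\eta)),\qquad Z=Z_0+O(\eta),\qquad
P=\frac{s}{(1-s)^2}+O(\eta).
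\end{equation}
Suppose $L\to\infty$, and recall that $|q/p|\leq|q|^{1/2}\leq|p|$. From
\eqref{EasyEq}, \eqref{ExpEq} and the series for $P(p)$ we obtain
\begin{equation}\label{pEq}
p=O(1/L),\qquad c=1+O(p),\qquad -\epsilon=ap\,\big(1+q/p^2+O(p)\big).
\end{equation}
If also $s\to0$ with $1/s=O(L)$, then
\begin{equation}\label{NeckEq}
\begin{gathered}
Z=\tfrac12+s+O(s^2),\qquad P=s+O(s^2),\\
\theta(s)\to1,\qquad \theta(ps)\to1,\qquad \theta(p/s)=1-p/s+o(1).
\end{gathered}
\end{equation}

\subsection{Bounding the spiraling}
\begin{lem}\label{aLem}
The ratio $M=|a|/L$ is bounded. Hence so are $\epsilon$ and $m$.
\end{lem}
\begin{proof}
The second claim follows from the first by \eqref{RelEq} and \eqref{EasyEq}.
Suppose $M\to\infty$. By the same relations we may assume
$(\epsilon/M,m/M)\to(\alpha,\beta)$, a unit vector in $\Real^2$. We define a limit
surface $U$ and a non-constant holomorphic function $t$ on it.
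\begin{enumerate}
\item If $L$ is bounded, assume that $q$, $p$ and $a/M$ converge. Let $U$ be the
limiting punctured torus and let $t=\lim aP/M$.
\item If $L\to\infty$, let $U=\Cx^*$ with the coordinate $t=as/M$. Then
$|t|=L|s|$ and $ds/s=dt/t$, and $aP/M\to t$ by \eqref{NeckEq}. By \eqref{pEq} we
may assume that $ap/M$ converges.
\end{enumerate}
In both cases $Q$ converges, off a finite set, to a function without zeros. So,
locally uniformly off this set,
\[
\frac{dh}{M}\to(t+\alpha)\frac{ds}{s},\qquad
\frac{dg}{Mg}\to(it+\beta)\frac{ds}{s},\qquad \frac{\log|g|}{M}\to\phi.
\]
Here either $\phi\equiv\pm\infty$, or $\phi$ is a non-constant harmonic function
on $U$ with $d\phi=\re\big((it+\beta)ds/s\big)$. The ratio
$w=(t+\alpha)/(it+\beta)$ is non-constant because $\beta\neq i\alpha$.

We claim that $\phi$ does not vanish identically on the curve
$\Gamma=w^{-1}(\Real\cup\set\infty)$. We may assume $\phi$ is finite. In case (1),
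$w=-i$ at the puncture, so $\Gamma$ bounds the non-empty, relatively compact set
$\set{\im w>0}$ and the maximum principle applies. In case (2), $\Gamma\cup\set0$
is a circle in the $t$-plane and $\phi=\beta\log|t|-\im t+\mathrm{const}$. This is
unbounded on $\Gamma$ if $\beta\neq0$ and non-constant on $\Gamma$ if $\beta=0$.

Hence Lemma \ref{SpiralLem} applies on a small disk about some point of $\Gamma$.
But $w$ is an open map, so $\im w$ changes sign on that disk, a contradiction.
\end{proof}

\subsection{Bounding the conformal structure}
\begin{lem}\label{mLem}
If $L\to\infty$, then $m=0$ for large $n$.
\end{lem}
\begin{proof}
Otherwise, by Lemma \ref{aLem}, we may assume that $m\geq1$ and $\delta$ are
constant, $\epsilon\to\epsilon_0$ and $a=O(L)$. Then $ap\to-\epsilon_0$ by
\eqref{pEq}. By \eqref{RelEq}, $|e^{ia}|=|p|^{-2}$ if $m=\delta=1$, and
$|e^{ia}|\geq e^L$ in all other cases. In particular $a\to\infty$. Put $v=as$ and
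$\lambda=\kappa e^{ia/2}a^{-m}$. By \eqref{ProdEq} and \eqref{NeckEq}, locally
uniformly in $v\in\Cx^*$, we have $dh\to(1+\epsilon_0/v)\,dv$ and
\[
(g/\lambda)^{\pm1}dh\to\omega_\pm:=(v^me^{iv})^{\pm1}(1+\epsilon_0/v)^{1\pm\delta}\,dv.
\]

We claim that $\lambda\to\infty$. This is clear if $|e^{ia}|\geq e^L$. If
$m=\delta=1$, the residues of $\omega_+$ and $\omega_-$ at $0$ are $\epsilon_0^2$
and $1$. The vanishing of $\int_{|v|=1}d\zeta$ then reads
$|\lambda|^2(\epsilon_0^2+o(1))=-1+o(1)$, so $\lambda$ has no bounded subsequence.

Thus, after rotations about the $x_3$-axis, the differentials of $X_n/|\lambda|$
converge to $(-\frac12\omega_+,0)$. If $\delta=-1$ or $\epsilon_0=0$, then
$\omega_+$ extends over $v=0$ with a zero. Otherwise it vanishes at
$v=-\epsilon_0$. Both contradict Lemma \ref{BranchLem}.
\end{proof}

The remaining case includes a small catenoidal neck joining adjacent sheets of a
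helicoid far from the axis. That such a neck cannot be in balance is a key idea of
Hoffman, Traizet and White \cite{HTW}. Here it takes the form of a residue
computation.

\begin{lem}\label{LLem}
The sequence $L$ is bounded.
\end{lem}
\begin{proof}
Suppose $L\to\infty$. By the two previous lemmas, $a=O(L)$, $m=0$ and $\delta=-1$.
Put $\mu=ap$. By \eqref{RelEq} and \eqref{pEq}, $\mu$ is bounded and
\begin{equation}\label{muEq}
e^{-ia}=q/p^2,\qquad |e^{-ia}|\leq1,\qquad -\epsilon=\mu\big(1+e^{-ia}+O(p)\big).
\end{equation}
We show that the periods \eqref{RealEq} cannot all be real.

\emph{The first period.} Let $\gamma_1$ be the circle $s=p\sigma$, $|\sigma|=1$,
and put $\nu=|p|+|aq/p|$, so $\nu\to0$. On $\gamma_1$, \eqref{ExpEq} gives
$aZ=a/2+\mu\sigma+O(\nu)$, $\theta(s)=1+O(p)$ and $\theta(p/s)=1-1/\sigma+O(q)$.
Using $g^{-1}dh$ in \eqref{ProdEq},
\begin{equation}\label{I1Eq}
\begin{split}
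I(\gamma_1)&=\mu e^{-ia/2}\int_{|\sigma|=1}
\big(e^{-i\mu\sigma}(1-1/\sigma)^2+O(\nu)\big)\,d\sigma\\
&=-2\pi i\,\mu e^{-ia/2}\big(2+i\mu+O(\nu)\big).
\end{split}
\end{equation}
Suppose $\re a\to0$ along a subsequence. Then $\epsilon\to0$, and the distance from
$1+e^{-ia}$ to $[1,2]$ tends to $0$. By \eqref{muEq}, $\mu\to0$ and $\arg\mu\to0$
modulo $\pi$; note that $\mu\neq0$. So $\arg I(\gamma_1)\to\pi/2$ modulo $\pi$,
contrary to \eqref{RealEq}.

Therefore $|\epsilon|\geq1/(CL)$. Since $|\epsilon|\leq3|ap|$, this gives
$|p|\geq1/(CL^2)$. It follows that $e^{-ia/2}=O(L^2e^{-L/2})$, that
$\im a\leq-L/2$, and that $L^je^{-L/2}=O(p)$ for each fixed $j$. Hence $\nu=O(p)$
and $\mu=-\epsilon(1+O(p))$, so that
\begin{equation}\label{I1FinalEq}
I(\gamma_1)=2\pi i\,\epsilon e^{-ia/2}\big(2-i\epsilon+O(p)\big),\qquad
|p|=|\mu/a|\leq4|\epsilon|/L.
\end{equation}

\emph{The second period.} Let $\gamma_2$ follow the negative real axis from
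$-1/|p|$ to $-|q/p|$, and then an arc of the circle $|s|=|q/p|$ to $-q/|p|$. It is
closed in $T$. By \eqref{ProdEq},
\[
\kappa^{-1}g\,dh=\Theta\,ae^{iaZ_0}\,dZ_0,\qquad
\Theta=c\,e^{ia(Z-Z_0)}\,\theta(ps)^2\,\frac{(1-s)^2}{\theta(s)^2}.
\]
On $\gamma_2$ we have $\eta\leq2|p|$ and $|q|\leq|ps|\leq1$. As $ap$ is bounded, so
is $\Theta$. We divide $\gamma_2$ into three parts.
\begin{itemize}
\item Where $|s|\geq1$, $Z_0$ increases within $[-\frac12,0]$ and
$|e^{iaZ_0}|\leq1$. This part contributes $O(L)=O(pe^{ia/2})$.
\item The part where $|s|\leq|q|^{1/2}$ has length $O(e^{-L/2})$. It contributes
$O(Le^{-L/2}e^{ia/2})=O(pe^{ia/2})$.
\item In between, $Z_0$ increases from $0$ to $\frac12-O(e^{-L/2})$, and
\eqref{ExpEq} gives $\Theta=1+O(|p|+L^2e^{-L/2})=1+O(p)$.
\end{itemize}
Now $\int_0^{1/2}ae^{iax}dx=-i(e^{ia/2}-1)$, and
$\int_0^{1/2}|ae^{iax}|\,dx\leq|ae^{ia/2}|/|\im a|=O(e^{ia/2})$. Therefore
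\[
I(\gamma_2)=-ie^{ia/2}\big(1+O(p)\big).
\]

Multiplying the two periods,
\[
I(\gamma_1)I(\gamma_2)=2\pi\epsilon\big(2-i\epsilon+O(p)\big).
\]
The left side is real and $\epsilon$ is real and non-zero, so
$|\epsilon|\leq C|p|\leq4C|\epsilon|/L$ by \eqref{I1FinalEq}. This is false for
large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ParamThm}]
By Lemmas \ref{aLem} and \ref{LLem} we may assume that $m$ and $\delta$ are constant
and that $(q,p,a)\to(q_\infty,p_\infty,a_\infty)$ with $q_\infty\neq0$. By
\eqref{EasyEq}, $p_\infty\notin q_\infty^{\Zz}$, so $c$ has a finite, non-zero limit.

Divide $g\,dh$, $dh$ and $g^{-1}dh$ by $|a\kappa|$. By \eqref{ProdEq}, along a
subsequence the resulting forms converge near the point $s=p_\infty^\delta$. The
first limit is not identically zero, and the first two vanish at this point. If
$\kappa\to\infty$, or if $p_\infty^2\in q_\infty^{\Zz}$, then the third vanishes
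there too. Translates of $X_n/|a\kappa|$ would then converge to a map with a branch
point, contradicting Lemma \ref{BranchLem}. So we may assume that $\kappa$
converges, and $p_\infty^2\notin q_\infty^{\Zz}$. The last relation in
\eqref{RelEq} now gives $a_\infty\neq0$.
\end{proof}

The exclusion of large $\kappa$ by looking near a point with vertical normal
follows L\'opez and Ros \cite{LR}; compare \cite{BBSym}.

\section{Applications}\label{AppSec}
To pass from the parameters to the surfaces we need uniform control of the end.
After a similarity, we may take $H$ to be the helicoid with data $(e^{iz},dz)$. It
is the image of
\[
X_H(z)=(-ie^{ix}\sinh y,\,x),\qquad z=x+iy.
\]

\subsection{Geometric structure of the end}
The following is a quantitative form of the asymptotics in \cite{HPR}.

\begin{lem}\label{EndLem}
Let $X$ be a conformal minimal immersion of $\set{|z|\geq r}$ with $dh=dz$. Suppose
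the forms $g^{\pm1}dz$ are exact and $|(ge^{-iz})^{\pm1}-1|\leq r/|z|$. Then, after
a translation,
\begin{equation}\label{EndEq}
x_3=x,\qquad |\zeta+ie^{ix}\sinh y|\leq C(r)\frac{\cosh y}{|z|}
\qquad\text{for }|z|\geq2r.
\end{equation}
\end{lem}
\begin{proof}
Join $z$ to infinity within $\set{|z|\geq r}$ by a horizontal segment of length at
most $r$, followed by an upward vertical ray. At a point $z'$ of this path with
$\im z'=y+\tau$, we have $|z|\leq|z'|+r+\tau\leq(2+\tau/r)|z'|$, and so
\[
|g(z')-e^{iz'}|\leq(2r+\tau)e^{-\tau}e^{-y}/|z|.
\]
Integrating along the path shows that $g\,dz$ has a primitive
$-ie^{iz}+O(e^{-y}/|z|)$. Using downward rays, $g^{-1}dz$ has a primitive
$ie^{-iz}+O(e^{y}/|z|)$. Now apply \eqref{WeierEq}.
\end{proof}

\begin{prop}\label{ConvProp}
Let $X_n$ be embeddings in normal form whose parameters converge to a
non-degenerate limit. After translating the $X_n$ and passing to a subsequence,
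their images $\Sigma_n'$ satisfy:
\begin{enumerate}
\item $\Sigma_n'\to\Sigma_\infty'$ for some $\Sigma'_\infty\in\mathcal{E}(1,1)$;
\item $\Sigma_n'-2\pi k_ne_3\to H$ for all integers $k_n$ with $|k_n|\to\infty$;
\item for $n\leq\infty$, $\Sigma_n'$ is asymptotic to $H$ and to no other helicoid.
\end{enumerate}
The convergence is smooth on compact sets and has multiplicity one.
\end{prop}
\begin{proof}
Near $s=1$ put $z=aZ+\epsilon\log s-i\log\kappa$, with $\log1=0$ and a convergent
choice of $\log\kappa$. Then $dh=dz$, the function $z$ has a simple pole at $s=1$,
and $ge^{-iz}=s^{m-i\epsilon}Q^\delta$ is holomorphic and equal to $1$ there. The
forms $g^{\pm1}dh$ are exact on the end, because a loop about the puncture is
null-homologous. As the parameters have a non-degenerate limit, Lemma \ref{EndLem}
applies with $r$ independent of $n$. Translate each $X_n$ so that \eqref{EndEq}
holds.

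By \eqref{ProdEq} and \eqref{EndEq}, a subsequence of the $X_n$ converges smoothly
on compact subsets of $\Cx^*\setminus q_\infty^{\Zz}$. The limit $X_\infty$ descends
to the limiting punctured torus and satisfies \eqref{EndEq}. It is a minimal
immersion, since $p_\infty^2\notin q_\infty^{\Zz}$ means that the limits of
$g^{\pm1}dh$ have no common zero. Outside the ends $\set{|z|\geq2r}$ the $X_n$ are
uniformly bounded. On the ends, \eqref{EndEq} gives
\begin{equation}\label{ProperEq}
|X_n(z)|\geq|z|/4\qquad\text{for }|z|\geq C\text{ and }n\leq\infty.
\end{equation}

We first prove (2). Fix a ball. For large $n$, the points that $X_n-2\pi k_ne_3$
maps into it lie in the end, and by \eqref{EndEq} they have $z-2\pi k_n$ bounded.
Also by \eqref{EndEq}, $X_n(z+2\pi k_n)-2\pi k_ne_3\to X_H(z)$ uniformly on bounded
sets. The convergence is smooth because the maps are harmonic. This gives (2). The
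same argument shows that, for each fixed $n\leq\infty$,
\begin{equation}\label{SlideEq}
X_n-2\pi ke_3\text{ converges to $H$ with multiplicity one as }k\to\infty.
\end{equation}

Next consider the set of points that share their image under $X_\infty$ with
another point. It is closed, since $X_\infty$ is a proper immersion by
\eqref{ProperEq}. It is also open: by the maximum principle, two minimal disks
through a point either coincide near it or cross, and a crossing would persist in
$X_n$. By \eqref{SlideEq} it is not the whole surface, so it is empty. Thus
$X_\infty$ is a proper embedding, and its image $\Sigma_\infty'$ lies in
$\mathcal{E}(1,1)$. By \eqref{ProperEq}, the preimages under the $X_n$ of a fixed
ball stay away from the puncture, and (1) follows.

Finally, let $H'$ be a helicoid to which $\Sigma_n'$ is asymptotic; there is one by
Theorem \ref{StructureThm}. By \eqref{SlideEq}, the sets $H'-2\pi ke_3$ converge to
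$H$. The axis of $H'$ is vertical, as otherwise the limit would be a union of
planes. So $H'$ is a vertical translate of $H$. Then $H'-2\pi ke_3=H'$, whence
$H'=H$.
\end{proof}

\subsection{Compactness of $\mathcal{E}(1,1)$}
\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{NormalProp} and Theorem \ref{ParamThm}, along a subsequence
$\Sigma_n=S_n(\Sigma_n')$, where the $S_n$ are similarities and the $\Sigma_n'$ are
as in Proposition \ref{ConvProp}. Since $\Sigma_n'$ is asymptotic to $S_n^{-1}(H)$,
part (3) gives $S_n(H)=H$. So $S_n$ is an isometry preserving the axis of $H$, and
we may write
\[
\Sigma_n=S_n'(\Sigma_n'-2\pi k_ne_3),
\]
where $k_n\in\Zz$ and $S_n'$ is an isometry preserving $H$ with $|S_n'(0)|\leq\pi$.
We may assume that the $S_n'$ converge to an isometry $S$ preserving $H$, and that
either $|k_n|\to\infty$ or $k_n=k$ is constant. In the first case $\Sigma_n\to H$ by
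(2). In the second, $\Sigma_n\to S(\Sigma_\infty'-2\pi ke_3)\in\mathcal{E}(1,1)$ by
(1), and this surface is asymptotic to $H$ by (3).
\end{proof}

\appendix
\section{The structure theorem of \cite{BB2}}\label{StructureSec}
As in \cite{BB2}, a surface $\Sigma$ is \emph{asymptotic} to a helicoid $H$ if for
each $\varepsilon>0$ there is a ball $B$ such that $\Sigma\setminus B$ and
$H\setminus B$ are at Hausdorff distance less than $\varepsilon$. The following is
the genus-one case of Theorem 1.1 and Corollaries 1.2 and 1.3 of \cite{BB2}. Another
proof is given by Meeks and P\'erez \cite{MP}.

\begin{thm}\label{StructureThm}
Each $\Sigma\in\mathcal{E}(1,1)$ is conformally a once-punctured torus and is
asymptotic to some helicoid. After a rotation of $\Real^3$, the form $dh$ extends
meromorphically with a double pole at the puncture, and there is a real number
$b\neq0$ such that $dg/g-ib\,dh$ is holomorphic at the puncture.
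\end{thm}

\begin{rem}
Replacing $X$ by $bX$ replaces $(g,dh)$ by $(g,b\,dh)$. So after a similarity,
possibly orientation-reversing, one may take $b=1$.
\end{rem}

\end{document}
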